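\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ISO}{\mathcal{ISO}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

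\title[The isospectral torus via theta functions]{The isospectral torus of quasi-periodic Schr\"odinger operators via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be a quasi-periodic potential on the line with a Diophantine frequency vector and with Fourier coefficients bounded by $\ve e^{-\kappa_0|n|}$, where $\ve$ is small. Damanik, Goldstein and Lukic proved that the reflectionless potentials with the same spectrum as $V$ form a torus, and that all of them are quasi-periodic with the same frequency vector and with coefficients bounded by $\sqrt{2\ve}\,e^{-\kappa_0|n|/2}$.

We give a short proof, which needs no multi-scale analysis, no periodic approximation and no estimates for the Dubrovin flow. A length--area argument shows that the theta functions of the finite-gap approximants are uniformly close to $1$, and the Its--Matveev formula then gives the Fourier expansion. The bound improves to $(\ve e^{-\kappa_0|n|})^\lambda$ for any fixed $\lambda<1$.
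\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Main Results}\label{sec.1}

Fix $\omega\in\R^\nu$ such that
\begin{equation}\label{eq:dioph}
|n\omega|\ge a_0|n|^{-b_0},\qquad n\in\Z^\nu\setminus\{0\},
\end{equation}
where $0<a_0<1$, $\nu<b_0<\infty$ and $|n|=\sum_j|n_j|$. For $\ve>0$ and $0<\kappa_0\le1$, let $\cP(\omega,\ve,\kappa_0)$ consist of the real functions
\[
V(x)=\sum_{n\in\Z^\nu\setminus\{0\}}c(n)e^{2\pi i n\omega x},\qquad |c(n)|\le\ve e^{-\kappa_0|n|}.
\]
The distance $\rho$ between two such functions is the $\ell^1$ distance between their coefficient sequences. For $V\in\cP(\omega,\ve,\kappa_0)$, write the spectrum of $H_V=-\partial_x^2+V$ in $L^2(\R)$ as
\[
\cS=[\uE,\infty)\setminus\bigcup_{m\in\cO}G_m,\qquad G_m=(E_m^-,E_m^+)\ne\emptyset .
\]
The label $m\in\cO\subset\Z^\nu$ is determined by the rule that the rotation number on $G_m$ equals
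\[
k_m:=\pi m\omega>0 .
\]
Let $\mathcal T_V$ be the product over $m\in\cO$ of circles of radii $|m|^{-\nu-1}$, and let $d$ be the sum of the distances in the factors. This metric induces the product topology, so we identify $\mathcal T_V$ with $\T^{\cO}$, where $\T=\R/2\pi\Z$.

Let $\ISO(V)$ be the set of bounded continuous real $Q$ for which $H_Q$ has spectrum $\cS$. A potential is \emph{reflectionless} if the diagonal $g(x,z)=(H_Q-z)^{-1}(x,x)$ of its Green function obeys $\re g(x,E+i0)=0$ for every $x$ and almost every $E$ in the spectrum. We write $\cR(\cS)$ for the set of reflectionless elements of $\ISO(V)$.

The case $\lambda=1/2$ of the following statement gives the main theorem of Damanik, Goldstein and Lukic \cite{DGL}.

\begin{thmi}
Let $1/2\le\lambda<1$. There is $\ve^{(1)}=\ve^{(1)}(a_0,b_0,\kappa_0,\lambda)>0$ such that the following holds whenever $0<\ve\le\ve^{(1)}$ and $V\in\cP(\omega,\ve,\kappa_0)$.

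$(1)$ The set $\ISO(V)\cap\cP(\omega,\sqrt{2\ve},\kappa_0/2)$ equals $\cR(\cS)$. With the metric $\rho$, it is homeomorphic to $(\mathcal T_V,d)$.

$(2)$ Every $Q\in\cR(\cS)$ has the form
\[
Q(x)=\sum_{n\in\Z^\nu\setminus\{0\}}d(n)e^{2\pi i n\omega x},\qquad |d(n)|\le\ve^\lambda e^{-\lambda\kappa_0|n|}.
\]
In particular, this applies to a continuous quasi-periodic $Q\in\ISO(V)$, with any frequency vector, if $H_Q$ has purely absolutely continuous spectrum $($see Remark~\ref{rem:main}$(b))$.
\end{thmi}

\begin{remark}\label{rem:main}
(a) In \cite{DGL} each component of $\omega$ is subject to a further Diophantine condition, which we do not need. The same paper asks whether the loss in the decay rate can be reduced. Theorem~I makes the loss arbitrarily small for small $\ve$. It does not decide whether isospectral potentials have exactly the same rate.

(b) The last assertion of the theorem is reduced in \cite{DGL} to the preceding one by quoting Remling's theorem \cite{Re}, and we do the same. That theorem says that an almost periodic potential is reflectionless almost everywhere on an essential support $\Sigma_{\rm ac}$ of its absolutely continuous spectrum. For it to apply, ``purely absolutely continuous'' must include the condition $|\cS\setminus\Sigma_{\rm ac}|=0$. We use the phrase in this sense and claim nothing for operators that might violate this condition.

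(c) For homogeneous sets $\cS$ of finite total gap length, Sodin and Yuditskii \cite{SY} proved that $\cR(\cS)$ is a torus of almost periodic potentials. Their theory does not give the decay of the Fourier coefficients. The proof in \cite{DGL} obtains it by replacing $\omega$ with rational vectors. It applies the multi-scale analysis of \cite{DG,DGL2} to the resulting Hill operators, runs a continuity argument on their isospectral tori, and shows that their Dubrovin flows converge. We use none of the results of these four papers.
\end{remark}

Our approach is to close all but finitely many gaps of $\cS$. The potentials with the resulting spectrum are given by the Its--Matveev formula $\mathrm{const}-2\partial_x^2\log\Theta$, and their frequencies tend to the numbers $2k_m=2\pi m\omega$. So it suffices to show that $\Theta$ is close to $1$ in a weighted Wiener algebra, uniformly in the number of gaps. This takes two estimates. Set
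\[
\sigma=\frac{1-\lambda}4,\qquad w_m=\ve e^{-\kappa_0|m|}.
\]
From now on $\ve$ is small in terms of $a_0,b_0,\kappa_0,\lambda$, and $V\in\cP(\omega,\ve,\kappa_0)$.

\begin{thma}
The Lyapunov exponent $L$ of $H_V$ vanishes on $\cS$. The gaps can be labelled as above, and
\[
h_m:=\sup_{G_m}L\le\frac{w_m^{1-2\sigma}}{1+k_m},\qquad m\in\cO .
\]
\end{thma}

The coefficients of $\Theta$ are exponentials of Dirichlet integrals. The second estimate bounds them.

\begin{thmb}
Let $n=(n_m)_{m\in\cO}\neq0$ be a finitely supported integer vector, and let $K(n)=\max\{k_m:n_m\ne0\}$. Suppose that $F$ is real and continuous on $\overline{\C_+}$, harmonic in $\C_+$, and
\[
F(E)=\sum_{m:\,E_m^+\le E}n_m\qquad\text{for }E\in\cS .
\]
Then
\[
\exp\Big(-\pi\iint_{\C_+}|\nabla F|^2\Big)\le\frac1{(1+K(n))^2}\prod_{m\in\cO}w_m^{(1-3\sigma)|n_m|}.
\]
\end{thmb}

The factors $1+k_m$ and $1+K(n)$ serve only to make $\ve^{(1)}$ independent of the size of $\omega$.

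\begin{remark}\label{rem:credit}
(a) Theorem~A is essentially known. The vanishing of $L$ is due to Eliasson \cite{El}, and gap estimates with an almost optimal exponent are due to Leguil, You, Zhao and Zhou \cite{LYZZ}. We include a proof, because bounding $L$ takes less work than bounding gap lengths. It follows Eliasson's KAM scheme, with the device of Hou and You \cite{HY} of removing all non-resonant terms at once.

(b) The closest antecedents of Theorem~B are the theta functions of infinite genus of McKean and Trubowitz \cite{MT} and of Feldman, Kn\"orrer and Trubowitz \cite{FKT}. In \cite{FKT} the period matrix is bounded from below by the moduli of disjoint handles. In our setting the gaps may accumulate at every point of $\cS$, and the annuli around them cannot be made disjoint. The new step is to cut $F$ along its integer levels. Each layer involves every gap at most once, and for a single layer disjoint annuli are available at negligible cost.

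(c) The comb domain in Section~\ref{sec.3} goes back to Marchenko and Ostrovskii \cite{MO}; Pastur and Tkachenko \cite{PT} used combs with dense slits for limit-periodic potentials. Passing to the limit from finite-gap potentials, and writing the Abel map through harmonic measures, are ideas taken from \cite{Le,SY}. Lemma~\ref{lem:onto} uses a variant of spectral averaging.
\end{remark}

Theorems~A and~B are proved in Sections~\ref{sec.2} and~\ref{sec.3}. Section~\ref{sec.4} constructs the limits of finite-gap potentials, and Section~\ref{sec.5} shows that they parametrize $\cR(\cS)$. The spectral theory that we quote is classical and is listed as facts $(a)$--$(f)$ in Sections~\ref{sec.2} and~\ref{sec.4}. Constants $C$ depend only on $a_0,b_0,\kappa_0,\lambda$ unless we say otherwise; note that $\nu<b_0$.

\section{Proof of Theorem A}\label{sec.2}

We first recall three facts about a real continuous quasi-periodic potential $q$; see \cite{JM,CS,Ko,PF}.

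$(a)$ The rotation number $\alpha(E)$ is continuous and non-decreasing on $\R$. It vanishes below the spectrum, and the support of $d\alpha$ is the spectrum. The Lyapunov exponent $L(z)=L(\bar z)\ge0$ is subharmonic on $\C$, with $\Delta L=2\,d\alpha$, and it is positive off the spectrum.

$(b)$ The function $\alpha$ extends continuously to $\overline{\C_+}$ in such a way that $k=\alpha+iL$ is holomorphic in $\C_+$. One has
\begin{equation}\label{eq:k}
k'(z)=\frac1{\pi i}\int\frac{d\alpha(t)}{t-z},\qquad |k(z)-\sqrt z|\le C(\|q\|_\infty).
\end{equation}

$(c)$ All elements of the hull of $q$ have the same spectrum. If $L=0$ on it, then almost every element of the hull is reflectionless (Kotani).

\smallskip

For a scalar or $2\times2$ matrix series $F(x)=\sum_n\hat F(n)e^{2\pi in\omega x}$, let
\[
\|F\|_r=\sum_n|\hat F(n)|e^{r|n|},
\]
where matrices carry the Hilbert--Schmidt norm. This norm is submultiplicative.

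Consider systems $y'=(A+F(x))y$ with $A$ constant and with $A,F$ real and traceless. Such a system has a Lyapunov exponent $L(A+F)$ and a rotation number $\alpha(A+F)$, the mean angular velocity of $y$. A \emph{conjugation} is a substitution $y=B(x)\tilde y$ with $B$ quasi-periodic and $SL(2,\R)$-valued. It preserves $L$ and the existence of an exponential dichotomy. Put $\cL=\partial_x-\ad A$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:elim}
Let $\Pi$ be a projection of finite rank that commutes with complex conjugation and with $X\mapsto(\tr X)I$. Suppose that $\Pi$ and $1-\Pi$ have norm at most $1$ with respect to $\|\cdot\|_r$. Suppose also that $\cL$ is invertible on the range of $\Pi$, with $\|\cL^{-1}\Pi\|\le\Gamma$ and $6\Gamma\|F\|_r\le1$. Then $A+F$ is conjugate to a system $A+P$ with the same rotation number, where $\Pi P=0$ and $\|P\|_r\le2\|F\|_r$.
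\end{lemma}

\begin{proof}
The substitution $y=(I+Y)\tilde y$ turns $A+F$ into $A+P$ if
\[
\cL Y+P=F+FY-YP.
\]
Take $Y=\cL^{-1}\Pi W$ and $P=(1-\Pi)W$, so that the left side is $W$. As a function of $W$, the right side maps the real ball $\|W\|_r\le2\|F\|_r$ into itself and has Lipschitz constant at most $5\Gamma\|F\|_r<1$. So there is a solution. Since $\|Y\|_r\le1/3$, the rotation number is unchanged. Dividing $I+Y$ by the square root of its determinant replaces $P$ with its traceless part.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\epsilon>0$ be small in terms of $a_0,b_0,\sigma$. Let $\delta=1/\log(1/\epsilon)$ and $\delta<r\le1$. Suppose that $|A+A^T|\le4$ and $\|F\|_r\le\epsilon$. Then there are $m\in\Z^\nu$ and a conjugation of $A+F$ to a system $A_++F_+$ with
\begin{equation}\label{eq:step}
\alpha(A+F)=\alpha(A_++F_+)+\pi m\omega,\qquad \|F_+\|_{r-\delta}\le\epsilon e^{-|m|}\|F\|_r .
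\end{equation}
If $m=0$, then $|A_+-A|\le2\epsilon$. If $m\ne0$, then $|A_++A_+^T|\le1$ and
\begin{equation}\label{eq:res}
L(A+F)\le C\epsilon^{-\sigma}e^{-r|m|}\|F\|_r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\epsilon^\sigma$ and $R=\epsilon^{-\sigma/(4b_0)}$. By \eqref{eq:dioph},
\begin{equation}\label{eq:sep}
|2\pi n\omega|\ge2\eta\qquad\text{for }0<|n|\le2R^2 .
\end{equation}
Let $\pm i\xi$ be the eigenvalues of $A$; the number $\xi$ is real or imaginary.

\emph{Case 1: $|2\pi n\omega-2\xi|\ge\eta$ whenever $0<|n|\le R$.} Let $\Pi$ be the projection onto these Fourier modes. In a suitable unitary basis, $A$ is the sum of a diagonal matrix and a strictly triangular matrix $T$, with $|T|\le|A+A^T|\le4$. On the mode $n$ we then have $\cL=\mathcal D-\ad T$, where $\mathcal D$ is diagonal with entries $2\pi in\omega$ and $2\pi in\omega\pm2i\xi$. As $(\mathcal D^{-1}\ad T)^3=0$, Lemma~\ref{lem:elim} applies with $\Gamma=C\eta^{-3}$. Set $m=0$, $A_+=A+\hat P(0)$ and $F_+=P-\hat P(0)$. Only modes $|n|>R$ occur in $F_+$, so $\|F_+\|_{r-\delta}\le2e^{-\delta R}\|F\|_r\le\epsilon\|F\|_r$.

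\emph{Case 2: $|2\pi m\omega-2\xi|<\eta$ for some $0<|m|\le R$.} By \eqref{eq:sep}, $\xi$ is real and $|\xi|\ge\eta/2$. Write $A$ as $tJ$ plus a symmetric matrix with eigenvalues $\pm a$, $0\le a\le2$. Then $\xi^2=t^2-a^2$. Changing the signs of $\xi$ and $m$ if necessary, assume $t\xi>0$. A constant conjugation with condition number $(|t|+a)/|\xi|\le C/\eta$ takes $A$ to $\xi J$. It multiplies $\|F\|_r$ by at most $C/\eta$.

Decompose matrices orthogonally as $X=X_{-1}+X_0+X_1$, where $[J,X_j]=2ijX_j$. Here $X_0$ is a combination of $I$ and $J$. On a term $X_je^{2\pi in\omega x}$, the operator $\cL$ is multiplication by $i(2\pi n\omega-2j\xi)$. Let $\Pi$ be the projection onto the terms with $|n|\le R^2$ and $n\ne jm$. For these terms,
\[
|2\pi n\omega-2j\xi|\ge|2\pi(n-jm)\omega|-\eta\ge\eta .
\]
Lemma~\ref{lem:elim} gives a system $\xi J+P$ with $\|P\|_r\le C\eta^{-1}\|F\|_r$, in which $P$ contains only terms with $n=jm$ or $|n|>R^2$.

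Now conjugate by $e^{\pi m\omega xJ}$. This lowers the rotation number by $\pi m\omega$ and moves the term $(n,j)$ to $(n-jm,j)$. The terms with $n=jm$ become constant, and we put
\[
A_+=(\xi-\pi m\omega)J+\hat P_0(0)+\hat P_1(m)+\hat P_{-1}(-m).
\]
The remaining terms form $F_+$, and
\[
\|F_+\|_{r-\delta}\le C\eta^{-1}e^{|m|-\delta R^2}\|F\|_r\le\epsilon e^{-|m|}\|F\|_r .
\]
Since $\hat P_0(0)$ is a multiple of $J$, we have $|A_++A_+^T|\le C\eta^{-1}e^{-r|m|}\|F\|_r\le1$. Finally, the growth rate of $|y|$ is at most the supremum of the symmetric part of $A_++F_+$. This gives \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem A]
As $|V|\le1$, we have $\cS\subset[-1,\infty)$. Let $E\ge-1$ be such that $L(E)>0$, and put $\beta=\max(1,\sqrt{|E|})$. For $y=(\psi'/\beta,\psi)^T$, the equation $H_V\psi=E\psi$ is the system with
\[
A_0=\begin{pmatrix}0&-E/\beta\\ \beta&0\end{pmatrix},\qquad F_0=\begin{pmatrix}0&V/\beta\\0&0\end{pmatrix}.
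\]
Here $|A_0+A_0^T|\le3$ and $\|F_0\|_{r_0}\le\epsilon_0/\beta$, where $r_0=(1-\sigma)\kappa_0$ and $\epsilon_0=C\ve$.

Iterate Lemma~\ref{lem:step} with $\epsilon_j=\epsilon_0^{2^j}$ and $r_{j+1}=r_j-1/\log(1/\epsilon_j)$. For all $j$ we have $r_j\ge(1-2\sigma)\kappa_0$ and $|A_j+A_j^T|\le4$. Let $m_j$ be the vector produced at step $j$, and let $\bar m_j=m_0+\dots+m_{j-1}$. By \eqref{eq:step} and induction,
\[
\alpha(E)=\alpha(A_j+F_j)+\pi\bar m_j\omega,\qquad \|F_j\|_{r_j}\le\epsilon_j\beta^{-1}e^{-|\bar m_j|}.
\]
Hence \eqref{eq:res} gives
\begin{equation}\label{eq:last}
L(E)\le C\epsilon_j^{1-\sigma}\beta^{-1}e^{-(1-2\sigma)\kappa_0|\bar m_{j+1}|}\qquad\text{if }m_j\ne0 .
\end{equation}

Since $L(E)>0$, only finitely many $m_j$ are non-zero. So $\bar m_j$ is eventually equal to some $m$, and $A_j+F_j$ converges uniformly to a constant matrix $A_\infty$. If $A_\infty$ had imaginary eigenvalues, then $L(E)=L(A_j+F_j)$ would tend to $0$. Thus $A_\infty$ is hyperbolic. For large $j$, the system $A_j+F_j$ therefore has an exponential dichotomy and an invariant cone. The dichotomy implies $E\notin\cS$. The cone implies $\alpha(A_j+F_j)=0$, that is, $\alpha(E)=\pi m\omega$.

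This shows that $L=0$ on $\cS$. By $(a)$, it also shows that each gap has a label, that the labels are distinct, and that $k_m>0$. For $E\in G_m$, use \eqref{eq:last} at the last $j$ with $m_j\ne0$. Since $1+k_m\le1+\sqrt{E+1}\le3\beta$, we obtain $L(E)\le w_m^{1-2\sigma}/(1+k_m)$.
\end{proof}

\section{Proof of Theorem B}\label{sec.3}

From now on $k=\alpha+iL$ refers to $V$. The function $L$ is non-negative and upper semicontinuous, vanishes on $\cS$, and is harmonic elsewhere. So it is continuous, and $k$ is continuous on $\overline{\C_+}$. Define the comb domain
\[
\Omega=\{\re\zeta>0,\ \im\zeta>0\}\setminus\bigcup_{m\in\cO}\big(k_m+i[0,h_m]\big).
\]
It is open and connected because $h_m\to0$.

\begin{lemma}\label{lem:comb}
The map $k$ is injective on $\C_+$, and $\Omega\subset k(\C_+)$. If $\zeta\in\Omega$ tends to a real number $\xi$, then all limit points of $k^{-1}(\zeta)$ lie in $\{E\in\cS:\alpha(E)=\xi\}$.
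\end{lemma}

\begin{proof}
By \eqref{eq:k}, $\re k'>0$ on the convex set $\C_+$, so $k$ is injective there. Also $k(z)\to\infty$ as $z\to\infty$, and $k(\R)$ does not meet $\Omega$. Hence $k(\C_+)\cap\Omega$ is both open and closed in $\Omega$. It contains $k(iy)$ for large $y$, so it is all of $\Omega$. The last claim follows from continuity, since $L>0$ off $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $u=F\circ k^{-1}$ on $\Omega$. By conformal invariance, the Dirichlet integral of $u$ is at most that of $F$. By Lemma~\ref{lem:comb}, at each $\xi>0$ other than the points $k_m$, the function $u$ has the boundary value
\[
f(\xi)=\sum_{m:\,k_m<\xi}n_m .
\]
For $p\in\Z$ put
\[
u_p=\min(\max(u,p),p+1),\qquad f_p=\min(\max(f,p),p+1).
\]
Then $|\nabla u|^2=\sum_p|\nabla u_p|^2$ almost everywhere. The function $f_p$ jumps by $\pm1$ at the points $k_m$ with $m$ in a finite set $Z_p$, and is constant otherwise. Each $m$ lies in exactly $|n_m|$ of the sets $Z_p$. It is therefore enough to show, for $Z=Z_p\ne\emptyset$ and $K=\max_{m\in Z}k_m$, that
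\begin{equation}\label{eq:layer}
\exp\Big(-\pi\iint_\Omega|\nabla u_p|^2\Big)\le\frac1{(1+K)^2}\prod_{m\in Z}w_m^{1-3\sigma},
\end{equation}
and to multiply over $p$.

Consider a half-circle $|\zeta-k_m|=t$, $\im\zeta\ge0$, with $m\in Z$ and $t<k_m$. Suppose that it meets no slit and encloses no other jump of $f_p$. Then $u_p$ changes by $1$ along it, and Cauchy--Schwarz gives
\begin{equation}\label{eq:arc}
\pi\int|\nabla u_p|^2\,ds\ge\frac1t .
\end{equation}
The half-circle can meet the $j$-th slit only if $t-|k_j-k_m|\in[0,h_j]$. By Theorem~A we may assume that
\begin{equation}\label{eq:small}
\sum_{j\in\cO}a_0^{-1}(2|j|)^{b_0}h_j\le1 .
\end{equation}

\emph{Small half-circles.} Let $\ell=\sum_{m\in Z}|m|$ and $r=a_0(2\ell)^{-b_0}<1$. By \eqref{eq:dioph}, the points $k_j$ with $|j|\le\ell$ are at distance at least $\pi r$ from one another and from $0$. In particular, the half-discs of radius $r$ about the points $k_m$, $m\in Z$, are disjoint.

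Fix $m\in Z$ and let $h_m<t<r$. Only slits with $|j|>\ell$ can be met, and for them $|k_j-k_m|\ge a_0(2|j|)^{-b_0}$. By \eqref{eq:small}, the radii for which this happens have measure at most $1$ with respect to $dt/t$. Integrating \eqref{eq:arc} over the other radii, we see that the half-disc contributes at least $\log(r/h_m)-1$ to $\pi\iint|\nabla u_p|^2$. This is trivially true if $h_m\ge r$.

\emph{Large half-circles.} Let $K'$ be the second largest of the points $k_m$, $m\in Z$, and let $K'=0$ if $|Z|=1$. The half-circles about $K$ with $1<t<K-K'-1$ miss all the half-discs above. Those that meet a slit have $dt/t$-measure at most $\sum h_j\le1$. So this family contributes at least
\[
\log\max(1,K-K'-1)-1\ge\log\frac{1+K-K'}{3e}.
\]

Add the contributions and apply Theorem~A. Since $(1+K-K')(1+K')\ge1+K$, we get
\[
\exp\Big(-\pi\iint_\Omega|\nabla u_p|^2\Big)\le\frac{3e}{1+K-K'}\prod_{m\in Z}\frac{eh_m}r
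\le\frac{3e\,(e/r)^{|Z|}}{(1+K)^2}\prod_{m\in Z}w_m^{1-2\sigma}.
\]
The elements of $Z$ are distinct lattice points. At most $(2T+1)^\nu$ of them have $|m|\le T$, and at most $\ell/T$ have $|m|>T$. Taking $T=\ell^{1/(\nu+1)}$ gives $|Z|\le C\ell^{\nu/(\nu+1)}$. Therefore, for small $\ve$,
\[
3e\,(e/r)^{|Z|}\le\exp\big(C\ell^{\nu/(\nu+1)}\log(2\ell)\big)\le Ce^{\sigma\kappa_0\ell}\le\prod_{m\in Z}w_m^{-\sigma},
\]
and \eqref{eq:layer} follows.
\end{proof}

\section{Finite-Gap Approximations}\label{sec.4}

We need two properties of $\cS$. Write $\gamma_m=E_m^+-E_m^-$.

\begin{lemma}\label{lem:S}
$(1)$ $\sum_m\sqrt{\gamma_m}<\infty$. Consequently the set
\[
X=\{\uE\}\cup\Big\{E\in\cS:\sum_m\frac{\gamma_m}{\dist(E,G_m)}=\infty\Big\}
\]
has Lebesgue measure zero.

$(2)$ $\cS\setminus X$ is dense in $\cS$.
\end{lemma}

\begin{proof}
$(1)$ By \eqref{eq:k}, for $T=C(1+k_m)^2$ we have $G_m\subset[-1,T]$ and $\alpha(4T)-\alpha(T)\ge1$. Hence, on $G_m$,
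\[
-L''(E)=\frac1\pi\int\frac{d\alpha(t)}{(t-E)^2}\ge\frac1{CT^2}.
\]
As $L$ vanishes at the ends of $G_m$, this gives $\gamma_m\le C(1+k_m)^2\sqrt{h_m}$, which decays exponentially in $|m|$. By Borel--Cantelli, almost every $E$ obeys $\dist(E,G_m)\ge\sqrt{\gamma_m}$ for all but finitely many $m$. So $|X|=0$.

$(2)$ The function $\alpha$ is monotone. The function $L$ is monotone below $\uE$ and has variation $2h_m$ on $G_m$. So $k(z)/(z+i)$ is continuous on $\overline{\C_+}\cup\{\infty\}$ and has bounded variation on the boundary. By the theorem of F.\ and M.\ Riesz \cite[Chapter 3]{Du}, its boundary function is absolutely continuous. Thus $d\alpha$ is an absolutely continuous measure with support $\cS$, and $(2)$ follows.
\end{proof}

Put
\[
\cO_N=\{m\in\cO:|m|\le N\},\qquad \cS_N=[\uE,\infty)\setminus\bigcup_{m\in\cO_N}G_m .
\]
We now recall the classical facts that we use; see \cite{Le,Cr,IM,GH}.

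\smallskip

$(d)$ For a bounded continuous real $q$ with Weyl solutions $\psi_\pm$, the functions $M_\pm(x,z)=\pm\psi_\pm'/\psi_\pm$ are Herglotz in $z$, and
\begin{equation}\label{eq:weyl}
\pm\partial_xM_\pm=q-z-M_\pm^2,\qquad M_++M_-=-1/g,\qquad M_+-M_-=\partial_x\log g .
\end{equation}
Let $\Lambda_\pm$ be the measures in the Herglotz representations of $M_\pm(0,\cdot)$. They determine $q$ (Marchenko). If $q_N\to q$ boundedly and locally uniformly, then the operators converge in the strong resolvent sense, the functions $M_\pm$ converge on $\C_+$, and the measures $\Lambda_\pm$ converge vaguely.

If $q$ is reflectionless, then $\partial_x\log g(0,E+i0)$ is real for almost every $E$ in the spectrum. By \eqref{eq:weyl}, $\Lambda_+$ and $\Lambda_-$ then have the same absolutely continuous part.

\smallskip

$(e)$ A \emph{divisor} is a family $D=(\mu_m,s_m)_{m\in\cO}$ with $\mu_m\in\overline{G_m}$ and $s_m=\pm1$, where the sign is ignored if $\mu_m$ is an endpoint. Divisors form a compact product of circles.

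Each $q\in\cR(\cS)$ has a divisor. The point $\mu_m$ is defined by $g(0,\cdot)<0$ on $(E_m^-,\mu_m)$ and $g(0,\cdot)>0$ on $(\mu_m,E_m^+)$. If $\mu_m\in G_m$, then exactly one of $M_\pm(0,\cdot)$ has a pole there, and $s_m$ records which. Since $\sum\gamma_m<\infty$, the exponential representation of Herglotz functions gives
\begin{equation}\label{eq:prod}
g(0,z)=g_D(z):=\frac1{2\sqrt{\uE-z}}\prod_{m}\frac{\mu_m-z}{\sqrt{(E_m^--z)(E_m^+-z)}},
\end{equation}
where each factor in the product tends to $1$ at infinity. The same holds for $\cS_N$, with $m\in\cO_N$.

\smallskip

$(f)$ Every divisor for $\cS_N$ comes from exactly one $q\in\cR(\cS_N)$. This potential is quasi-periodic and obeys $|q|\le|\uE|+\sum\gamma_m$. Its Lyapunov exponent $L_N$ vanishes on $\cS_N$. Its rotation number $k_m^N$ on $G_m$ does not depend on the divisor.

Let $v_m^N$ be the harmonic measure of $\cS_N\cap[E_m^+,\infty)$ in $\C\setminus\cS_N$. For $n\in\Z^{\cO_N}$ and $\phi\in\T^{\cO_N}$, put
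\[
t_n^N=\exp\Big(-\pi\iint_{\C_+}\Big|\nabla\sum_mn_mv_m^N\Big|^2\Big),\qquad \Theta_N(\phi)=\sum_nt_n^Ne^{in\cdot\phi}.
\]
The Its--Matveev formula states that $q$ equals
\begin{equation}\label{eq:IM}
Q^N_\phi(x):=\bar q_N-2\partial_x^2\log\Theta_N(\phi+2xk^N).
\end{equation}
Here $\bar q_N$ is a constant, and $\phi$ is the image of the divisor under the Abel map
\begin{equation}\label{eq:abel}
\phi_m=\phi_m^{*,N}+\pi\sum_{j\in\cO_N}s_j\big(v_m^N(\mu_j)-v_m^N(E_j^-)\big)\pmod{2\pi}.
\end{equation}
The vector $\phi^{*,N}$ is a real constant, and this map is a bijection onto $\T^{\cO_N}$.

To compare with the usual notation, take the cycles over the gaps as $a$-cycles on the hyperelliptic surface. The normalized holomorphic differentials $\zeta_m$ obey $v_m^N(z)=2\re\int_{\uE}^z\zeta_m$ in $\C_+$, and the period matrix is $iB$ with $B$ real. The surface consists of four half-planes. So Riemann's bilinear relation reads $n\cdot Bn=\iint_{\C_+}|\nabla\sum n_mv_m^N|^2$, and $t_n^N=e^{-\pi n\cdot Bn}$ is the usual theta coefficient.

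\begin{prop}\label{prop:limit}
There are a sequence $N\to\infty$, a constant $\bar q$, and real quasi-periodic functions $Q_\phi$, $\phi\in\T^\cO$, with the following properties.

$(1)$ $Q_\phi-\bar q$ has mean zero, and $\|Q_\phi-\bar q\|_{\lambda\kappa_0}\le\ve^\lambda$.

$(2)$ The map $\phi\mapsto Q_\phi$ is continuous in this norm, and the family $\{Q_\phi\}$ is invariant under translations.

$(3)$ If $\phi^N\in\T^{\cO_N}$ converges to $\phi$ in each coordinate, then $Q^N_{\phi^N}\to Q_\phi$ boundedly and locally uniformly.
\end{prop}

\begin{proof}
We start with the frequencies. By $(f)$ and \eqref{eq:k}, the functions $L-L_N$ and the numbers $k_m-k_m^N$ are bounded uniformly in $N$ and $m$. The function $L-L_N$ is harmonic off $\cS_N$ and equals $L$ on $\cS_N$. The maximum principle gives
\[
0\le L-L_N\le\sup_{|m|>N}h_m\to0 .
\]
So the Riesz measures of $L_N$ converge vaguely to that of $L$. They have no mass below $\uE$ or in $G_m$, hence $k_m^N\to k_m$.

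Extend $t^N_n$ by zero to all finitely supported $n\in\Z^\cO$. The constants $\bar q_N$ are the mean values of the potentials \eqref{eq:IM}, so they are bounded. Choose a sequence $N\to\infty$ along which $\bar q_N\to\bar q$ and $t_n^N\to t_n$ for every $n$. We have $t_0=1$ and $t_{-n}=t_n$. For $n\ne0$, Theorem~B applies to $F=\sum n_mv_m^N$ and bounds $t_n^N$ and $t_n$.

Put $\bar n=\sum_mn_mm\in\Z^\nu$ and $|n|=\sum_m|n_m|$. Then $2\sum_mn_mk_m=2\pi\bar n\omega$, and
\[
1+2\pi|\bar n\omega|\le(1+K(n))2^{|n|}.
\]
With $y_m=4\ve^{1-3\sigma}e^{-\sigma\kappa_0|m|}$, Theorem~B therefore gives
\begin{equation}\label{eq:sum}
\sum_{n\ne0}\big(\sup_Nt_n^N\big)(1+2\pi|\bar n\omega|)^2e^{\lambda\kappa_0|\bar n|}
\le\sum_{n\ne0}\prod_my_m^{|n_m|}
=\prod_m\frac{1+y_m}{1-y_m}-1\le C\ve^{1-3\sigma}.
\end{equation}
Define
\[
\tau_\phi(x)=\sum_nt_ne^{in\cdot\phi}e^{2\pi i\bar n\omega x},\qquad Q_\phi=\bar q-2(\log\tau_\phi)'' .
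\]
By \eqref{eq:sum}, the functions $\tau_\phi-1$, $\tau_\phi'$ and $\tau_\phi''$ have $\|\cdot\|_{\lambda\kappa_0}$-norm at most $C\ve^{1-3\sigma}$. Since the norm is submultiplicative,
\[
\|Q_\phi-\bar q\|_{\lambda\kappa_0}=2\big\|\tau_\phi''/\tau_\phi-(\tau_\phi'/\tau_\phi)^2\big\|_{\lambda\kappa_0}\le C\ve^{1-3\sigma}\le\ve^\lambda .
\]
This proves $(1)$. Continuity in $\phi$ follows from \eqref{eq:sum} by dominated convergence, and translation by $x$ adds $2xk_m$ to $\phi_m$. This proves $(2)$.

For $(3)$, note that $|n\cdot k^N|\le(K(n)+C)|n|$. So the same majorant shows that $\Theta_N(\phi^N+2xk^N)$ and its first two derivatives in $x$ converge locally uniformly to $\tau_\phi$ and its derivatives.
\end{proof}

From now on $N$ runs through this sequence or a subsequence of it.

Each factor in the product \eqref{eq:prod} is $1+O(\gamma_m/\dist(z,G_m))$, uniformly in $\mu_m$. Hence the product converges locally uniformly off $\cS$, and uniformly on the vertical line through any $E\in\cS\setminus X$. At such a point every factor is positive, so
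\begin{equation}\label{eq:bv}
g_D(E+i0)\in i(0,\infty),\qquad E\in\cS\setminus X .
\end{equation}
Define the measures
\[
\Lambda_\pm^D=\frac{\mathbf 1_\cS(E)\,dE}{2\pi|g_D(E+i0)|}+\sum_{\mu_m\in G_m,\ s_m=\pm1}\frac{\delta_{\mu_m}}{g_D'(\mu_m)} .
\]

\begin{lemma}\label{lem:div}
Suppose that $q_N\in\cR(\cS_N)$ converges boundedly and locally uniformly to $q$. Then $q\in\cR(\cS)$, the divisors $D_N$ of $q_N$ converge to the divisor $D$ of $q$, and the measures of $q$ obey $\Lambda_\pm\ge\Lambda_\pm^D$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $D_N$ converges to some $D$. By dominated convergence, the finite products $g_{D_N}$ tend to $g_D$ locally uniformly off $\cS$, and their boundary values converge on $\cS\setminus X$. In particular $g(0,\cdot)=g_D$.

By $(d)$ and $(e)$, the measures of $q_N$ have density $1/(2\pi|g_{D_N}|)$ on $\cS$. They also have an atom of mass $1/g_{D_N}'$ at each interior point of $D_N$ with the corresponding sign. Fatou's lemma gives $\Lambda_\pm\ge\Lambda_\pm^D$.

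The same argument applies to the translates of $q_N$. So $g(x,\cdot)$ obeys \eqref{eq:bv} for every $x$. It follows that the spectrum of $q$ contains $\cS\setminus X$, and hence contains $\cS$ by Lemma~\ref{lem:S}. By strong resolvent convergence it is contained in $\cS$. Thus $q\in\cR(\cS)$.

The identity $g(0,\cdot)=g_D$ and the atoms of $\Lambda_\pm$ show that $D$ is the divisor of $q$. The limit is therefore the same for all subsequences.
\end{proof}

\section{Proof of Theorem I}\label{sec.5}

By Proposition~\ref{prop:limit} and Lemma~\ref{lem:div}, the formula $\Phi(\phi)=Q_\phi$ defines a map $\Phi:\T^\cO\to\cR(\cS)$. We show that it is a bijection.

\begin{lemma}\label{lem:onto}
$\Phi$ is surjective.
\end{lemma}

\begin{proof}
Let $Q\in\cR(\cS)$. The Riccati equations in \eqref{eq:weyl} can be written as
\[
M_\pm=\frac{Q-z+iM_\pm}{M_\pm+i}\mp\partial_x\log(M_\pm+i).
\]
For $z\in\C_+$ we have $|M_\pm+i|\ge\max(1,|M_\pm|)$ and $0<\arg(M_\pm+i)<\pi$. Therefore
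\[
\int_0^1\im M_\pm(x,z)\,dx\le\|Q\|_\infty+|z|+1+\pi .
\]
So the average over $x\in[0,1]$ of the Herglotz measures of $M_\pm(x,\cdot)$ is absolutely continuous. The null set $X$ does not depend on $x$. Hence, for almost every $x\in[0,1]$, neither measure charges $X$. The range of $\Phi$ is invariant under translations, so we may assume that $x=0$ has this property.

Let $D$ be the divisor of $Q$. By \eqref{eq:bv}, the function $M_++M_-=-1/g_D$ has a finite boundary value at every point of $\cS\setminus X$. So $\Lambda_\pm$ have no singular part there either. By $(d)$ and $(e)$, we conclude that $\Lambda_\pm=\Lambda_\pm^D$.

Let $Q^N_{\phi^N}$ be the finite-gap potential whose divisor is the restriction of $D$ to $\cO_N$. Along a subsequence, $\phi^N$ converges to some $\phi$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:div}, the potential $Q_\phi$ has divisor $D$, and its measures obey $\tilde\Lambda_\pm\ge\Lambda_\pm^D=\Lambda_\pm$. Both $\tilde\Lambda_++\tilde\Lambda_-$ and $\Lambda_++\Lambda_-$ are the Herglotz measure of $-1/g_D$. Hence $\tilde\Lambda_\pm=\Lambda_\pm$, and $Q=Q_\phi$ by $(d)$.
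\end{proof}

\begin{lemma}\label{lem:inj}
$\Phi$ is injective.
\end{lemma}

\begin{proof}
Suppose that $Q_\phi=Q_{\phi'}$. Restrict $\phi$ and $\phi'$ to $\cO_N$. By Lemma~\ref{lem:div}, the divisors of $Q^N_\phi$ and of $Q^N_{\phi'}$ converge to the same divisor $D$. Fix $m\in\cO$. We show that the difference of the two sums in \eqref{eq:abel} tends to $0$ modulo $2\pi$. This difference equals $\phi_m-\phi_m'$.

Choose $E^0\in G_m$ with $L(E^0)=h_m$. Since $\partial_yL=\re k'>0$ in $\C_+$, we have $L\ge h_m$ on the line $\re z=E^0$. Apply the maximum principle in $\C\setminus\cS_N$, separately on the two sides of this line. We get
\begin{equation}\label{eq:hm}
\big|v_m^N(z)-\mathbf 1_{\{\re z>E^0\}}\big|\le L(z)/h_m .
\end{equation}
So for $j\ne m$, the $j$-th term in \eqref{eq:abel} is at most $\pi h_j/h_m$ in absolute value. This bound is summable and does not depend on $N$. It remains to compare the two $j$-th terms for a fixed $j$.

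If the point $\mu_j$ of $D$ lies in $G_j$, then the two signs eventually agree. The functions $v_m^N$ are harmonic and bounded by $1$ in the disc with diameter $G_j$, so they are equicontinuous near $\mu_j$. Hence the difference of the two terms tends to $0$.

If $\mu_j$ is an endpoint of $G_j$, then $L(\mu_j)=0$. By \eqref{eq:hm}, both terms tend to $\pi$ modulo $2\pi$ if $\mu_j=E_m^+$, and both tend to $0$ otherwise, whatever the signs are.
\end{proof}

\begin{proof}[Proof of Theorem I]
By the two lemmas and Proposition~\ref{prop:limit}, $\Phi$ is a bijection from the compact space $\mathcal T_V=\T^\cO$ onto $\cR(\cS)$, and it is continuous with respect to $\rho$. So it is a homeomorphism. In particular, $\cR(\cS)$ is closed under uniform limits.

Let $Q\in\ISO(V)\cap\cP(\omega,\sqrt{2\ve},\kappa_0/2)$. Apply Theorem~A with $(\sqrt{2\ve},\kappa_0/2)$ in place of $(\ve,\kappa_0)$. It shows that the Lyapunov exponent of $Q$ vanishes on $\cS$. By $(c)$, some element of the hull of $Q$ lies in $\cR(\cS)$. Its translates approximate $Q$ uniformly, so $Q\in\cR(\cS)$.

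This applies to $Q=V$. Since $V$ has mean zero, we get $\bar q=0$. Proposition~\ref{prop:limit} now gives $\|Q\|_{\lambda\kappa_0}\le\ve^\lambda$ and $d(0)=0$ for every $Q\in\cR(\cS)$. This proves the expansion in $(2)$, and the last assertion of $(2)$ follows as in Remark~\ref{rem:main}$(b)$. As $\lambda\ge1/2$, the same bound shows that $\cR(\cS)\subset\cP(\omega,\sqrt{2\ve},\kappa_0/2)$, which completes the proof of $(1)$.
\end{proof}

\end{document}
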